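\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{THEOREM}
\newtheorem{cor}{COROLLARY}
\newtheorem{lem}{LEMMA}
\newtheorem{prop}{PROPOSITION}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\NN}{\mathcal N}
\newcommand{\E}{\mathcal E}

\title{\bf Absence of Bose-Einstein Condensation in the Ground State of a Two-Dimensional, Rotating Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ground state of $N$ repulsively interacting bosons in two dimensions, rotating in a trap that compensates the centrifugal force up to a potential varying on the scale of the system. We consider the thermodynamic limit, where the number of vortices is proportional to $N$, and prove that for almost every such potential there is no Bose-Einstein condensation. The largest eigenvalue of the one-particle density matrix is $O(N(\ln N)^{-1/7})$, at any density and any non-zero angular velocity. For a prescribed trap with finite thermodynamic compressibility, in particular for the homogeneous gas, the same bound holds for all but a fraction $\exp(-N^c)$ of a family of perturbations that vanish as $N\to\infty$. This establishes, for generic traps, a prediction of Sinova, Hanna and MacDonald and of Baym. We work with the full Schr\"odinger Hamiltonian and make no assumption on its response functions, its excitation spectrum or the arrangement of the vortices.
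\end{abstract}

\section{Introduction}

Ultracold Bose gases that are set into rotation nucleate quantized vortices \cite{MCWD}, which form large regular arrays at high angular velocity \cite{ARVK}. When the centrifugal force nearly cancels the confinement, the cloud flattens and approaches a two-dimensional regime \cite{SCEMC}. These experiments are usually interpreted in terms of a single wave function, determined by the Gross-Pitaevskii (GP) functional. This presupposes that the many-body ground state exhibits Bose-Einstein condensation (BEC).

For a bounded number of vortices the situation is well understood. Seiringer \cite{S03} proved complete BEC in the GP limit in the parameter range of unbroken rotational symmetry. The case of broken symmetry was settled in \cite{LS06}, see also \cite{NRS}. Rapid rotation was studied in \cite{LeS,LSY}. In particular, in the lowest Landau level the GP energy remains exact as long as the number of particles per vortex tends to infinity \cite{LSY}. In the thermodynamic limit this number is fixed, and a different behavior has been predicted. Sinova, Hanna and MacDonald \cite{SHM} and Baym \cite{Baym} argued that the zero-point motion of the vortex lattice destroys the condensate of a two-dimensional gas {\it at zero temperature}, however many particles there are per vortex. Nothing of the kind is expected without rotation. Hohenberg's theorem \cite{Hoh} applies only at positive temperature, and ground state condensation is known for hard-core bosons on the square lattice \cite{KLS}. A proof for the dilute hard-sphere gas in three dimensions has recently been announced \cite{OAI}.

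The closest earlier results rest on the uncertainty inequality of Pitaevskii and Stringari \cite{PS91}. Together with the sum rule of Girvin, MacDonald and Platzman \cite{GMP}, it excludes BEC in the lowest Landau level provided the static density response $\chi(k)$ stays bounded as $k\to0$ \cite{PS93,Spo}; see also \cite{KS}. In \cite{Spo} it is also assumed that the state is translation invariant, which a vortex lattice is not. The hypothesis on $\chi(k)$ is the main obstacle. It concerns energy differences that tend to zero with the size of the system, far below the accuracy of thermodynamic estimates, and we know of no proof of it for an interacting rotating gas. Nor is it a formality: in the analogous one-dimensional problem there are fine-tuned models whose ground states do break the $U(1)$ symmetry \cite{WKL}.

The main result of this paper is that the ground state has no BEC for almost every trapping potential. There is no hypothesis on the response and no projection onto the lowest Landau level. Two ingredients are added to the method of \cite{PS91}. The first is a differential rotation of the gas that changes its phase on a disc of radius $\ell$ at an energy cost of order $\ell^{-2}$. It replaces the sum rule of \cite{GMP}; deformations by point transformations were used for two-dimensional crystals by Mermin \cite{Mer}. The second is a bound on the response. The ground state energy is a concave function of the trap, and thermodynamics restricts the range of its gradient. By Alexandrov's volume argument its Hessian, which is the response matrix, can then have many large eigenvalues only on a very small set of traps. The use of concavity and of an average over weak external fields is in the spirit of \cite{AW}.

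We now define the system. A particle in $\R^2$, rotating with angular velocity $\Omega\neq0$ in a potential $V$, is described in the rotating frame by
\begin{equation}
H_0=-\Delta+i\Omega\,\partial_\theta+V(x)=D^2+V(x)-\tfrac14\Omega^2|x|^2 ,
\end{equation}
where $\theta$ is the polar angle, $D=-i\nabla-A$ and $A(x)=\frac12\Omega\,(-x^2,x^1)$. Fix a bounded, open, convex set $\Lambda_0$ of unit area and a density $\rho>0$. We confine $N$ particles to
\[
\Lambda=L\Lambda_0,\qquad L=(N/\rho)^{1/2},
\]
and take $V(x)=\frac14\Omega^2|x|^2+W(x/L)$ with a real function $W\in C^2(\R^2)$. We call $W$ the {\it trap}, and take its norms over $\Lambda_0$. The case $W=0$ is the homogeneous gas. The number of flux quanta in $\Lambda$, that is, the nominal number of vortices, is $|\Omega|N/(2\pi\rho)$. The Hamiltonian is
\begin{equation}\label{ham}
H_{N,W}=\sum_{i=1}^N\big(D_i^2+W(x_i/L)\big)+\sum_{1\leq i<k\leq N}v(x_i-x_k),
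\end{equation}
acting on symmetric functions in $L^2(\Lambda^N)$, with Dirichlet boundary conditions.

The interaction $v\geq0$ is radial, vanishes for $|x|\geq R_0$, and is bounded below by some $v_0>0$ near the origin. We assume that it is twice continuously differentiable for $x\neq0$, with
\begin{equation}\label{vreg}
|x|\,|\nabla v(x)|+|x|^2|\nabla^2v(x)|\leq C\,(1+v(x)).
\end{equation}
This includes all radial $0\leq v\in C_c^2(\R^2)$ with $v(0)>0$, as well as inverse power cores. Hard cores are not included. We define (\ref{ham}) by its quadratic form, on the symmetric functions in $H^1_0(\Lambda^N)$ with finite interaction energy. Its spectrum is discrete, and we denote the ground state energy by $E(N,W)$.

Let $\gamma_\Psi$ be the one-particle density matrix of a normalized $\Psi$, with $\Tr\gamma_\Psi=N$. Since the ground state may be degenerate, we set
\begin{equation}
\lambda(N,W)=\max\big\{\|\gamma_\Psi\|\,:\,\Psi\text{ is a normalized ground state of }H_{N,W}\big\},
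\end{equation}
where $\|\gamma_\Psi\|$ is the largest eigenvalue. BEC means that $\lambda(N,W)$ is of order $N$ \cite{PO}. The next section collects the thermodynamic facts needed to state and prove our results.

\section{The Local Density Approximation}

Let $e_n(\ell)$ be the ground state energy of $n$ bosons in a square of side $\ell$, with $W=0$ and $e_0(\ell)=0$. It does not depend on the position of the square, since the magnetic translations $\psi(x)\mapsto e^{iA(z)\cdot x}\psi(x-z)$ commute with $D$. The zero-temperature pressure is
\begin{equation}\label{pres}
p(\mu)=\lim_{\ell\to\infty}p_\ell(\mu),\qquad p_\ell(\mu)=\ell^{-2}\max_{n\geq0}\big\{\mu n-e_n(\ell)\big\},
\end{equation}
and the energy in the local density approximation is
\begin{equation}\label{lda}
\E(W)=\max_{\mu\in\R}\Big\{\rho\mu-\int_{\Lambda_0}p(\mu-W(y))\,dy\Big\}.
\end{equation}
A maximizer in (\ref{lda}) is called a {\it chemical potential} of $W$.

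\begin{prop}[Energy asymptotics]\label{P1}
The limit (\ref{pres}) exists. The function $p$ is finite and convex, it vanishes for $\mu\leq0$, and $p(\mu)/\mu\to\infty$ as $\mu\to\infty$. For $W$ in a bounded subset of $C^1$, the chemical potentials are uniformly bounded and, for $N$ large,
\begin{equation}\label{ldaerr}
|E(N,W)-L^2\E(W)|\leq CL^{5/3}.
\end{equation}
\end{prop}

We write $p'_\pm$ for the one-sided derivatives of $p$, and $p''$ for its second derivative, which is a positive measure. The change of the mean density when the chemical potential is varied from $\mu-\sigma$ to $\mu+\sigma$ is
\begin{equation}
\Delta(W,\mu,\sigma)=\int_{\Lambda_0}p''\big([\mu-W(y)-\sigma,\ \mu-W(y)+\sigma]\big)\,dy .
\end{equation}
We say that $W$ has {\it finite compressibility} at the density $\rho$ if $\Delta(W,\mu,\sigma)=O(\sigma)$ as $\sigma\to0$, for some chemical potential $\mu$ of $W$. This is a property of the equation of state alone.

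\begin{prop}[Compressibility]\label{P2}
(a) For every $W$ and almost every $\mu\in\R$ we have $\Delta(W,\mu,\sigma)=O(\sigma)$ as $\sigma\to0$.

(b) If all critical points of $W$ in $\overline\Lambda_0$ are non-degenerate, there is an integer $n$ such that
\begin{equation}\label{level}
\big|\{y\in\Lambda_0:|W(y)-u|\leq\sigma\}\big|\leq n\,\sigma\ln(1/\sigma)\qquad(u\in\R,\ 0<\sigma\leq\tfrac12).
\end{equation}
Whenever (\ref{level}) holds, $\Delta(W,\mu,\sigma)\leq Cn\,\sigma\ln(1/\sigma)$, with $C$ depending only on $p$ and on bounds for $|\mu|$ and $\|W\|_\infty$.
\end{prop}

Both propositions are of a standard type, and their proofs are given in the Appendix. For a harmonic trap $W(y)=\mathrm{const.}\,|y|^2\not\equiv0$, (\ref{level}) holds without the logarithm, so the compressibility is finite at every density.

\section{Main Results}

We first say what is meant by almost every trap. Fix a real, radial function $F\in C_c^\infty(\R^2)$, supported in $|y|<2$, with $F=1$ for $|y|\leq1$ and $\int F=0$. For integers $j\geq0$ put
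\begin{equation}
f_{j,a}(y)=F(2^jy-a),\qquad a\in I_j,
\end{equation}
where $I_j$ is the set of $a\in\Z^2$ for which the closed disc with center $2^{-j}a$ and radius $2^{1-j}$ lies in $\Lambda_0$. Note that $|I_j|\leq C4^j$, and that each point lies in boundedly many of these discs for a given $j$. Let $s\in[-1,1]^2$ and $t_{j,a}\in[-1,1]$ be independent and uniformly distributed, and define
\begin{equation}\label{xi}
\xi(y)=s\cdot y+\sum_{j\geq0}8^{-j}\sum_{a\in I_j}t_{j,a}f_{j,a}(y).
\end{equation}
The series converges in $C^2$, and $\|\xi\|_{C^2}$ is bounded by a deterministic constant.

\begin{thm}[No condensation for almost every trap]\label{T1}
Let $\Omega\neq0$, $\rho>0$, $W_0\in C^2(\R^2)$ and $\delta>0$ be arbitrary. With probability one, the trap $W=W_0+\delta\xi$ satisfies
\begin{equation}\label{main}
\limsup_{N\to\infty}\ (\ln N)^{1/7}\,\frac{\lambda(N,W)}{N}<\infty .
\end{equation}
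In particular, the condensate fraction tends to zero as $N\to\infty$, uniformly over all ground states.
\end{thm}

If the compressibility is finite, the perturbation can be switched off in the limit. Let
\begin{equation}\label{J}
J=\big\lfloor\tfrac1{50}\log_2L\big\rfloor,\qquad \xi_N=L^{-1/8}\sum_{J<j\leq2J}\ \sum_{a\in I_j}t_{j,a}f_{j,a}.
\end{equation}
Then $\|\xi_N\|_{C^2}\leq CL^{-1/25}$.

\begin{thm}[Vanishing perturbations of a given trap]\label{T2}
Let $\Omega\neq0$, and assume that $W_0\in C^2(\R^2)$ has finite compressibility at the density $\rho$. There is a constant $C$ such that, for all large $N$,
\begin{equation}
\lambda(N,W_0+\xi_N)\leq CN(\ln N)^{-1/7}
\end{equation}
with probability at least $1-\exp(-L^{1/30})$.
\end{thm}

Theorem~\ref{T2} applies to the harmonic trap at every density, and to the homogeneous gas at almost every chemical potential for which the density is positive.

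\bigskip\noindent{\bf Remark 1.} The perturbations are smooth on the scale of the container, and their gradient in the variable $x$ is $O(1/L)$. They are thus very different from a pinning or localizing random potential. Their only purpose is to avoid exceptional parameter values. The loss of condensation is due to the rotation, through Lemma~\ref{Ltw} below, and to the interaction. For $v=0$ one has $\lambda(N,W)=N$ for every trap.

\bigskip\noindent{\bf Remark 2.} We do not decide what happens for one prescribed trap without any perturbation, such as $W=0$. For such a trap, Lemma~\ref{LA} shows that BEC would require an anomalously large density response in a positive fraction of the long wavelength modes on some scale. Also, the predicted decay of the condensate fraction is a small power of $N$ \cite{Baym}, while our bound is logarithmic.

\bigskip\noindent{\bf Remark 3.} Both theorems hold for a three-dimensional gas in a slab $\Lambda\times(0,h)$ of fixed thickness, rotating around the third axis. All transformations below act on the first two coordinates only. In the proofs, discs and squares are replaced by the columns above them, the small discs in the first step of Lemma~\ref{Lloc} by balls, and densities are integrated over the third coordinate.

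\bigskip
A Borel subset of a separable Banach space is called {\it shy} if some compactly supported probability measure vanishes on all its translates. This is a standard substitute for Lebesgue measure zero in infinite dimensions \cite{HSY}.

\begin{cor}[Absence of off-diagonal long-range order]\label{C1}
There is a shy subset of $C^2(\overline\Lambda_0)$ such that, for every trap outside this set and every sequence of ground states $\Psi_N$,
\[
\lim_{N\to\infty}\frac{\lambda(N,W)}N=0,\qquad
\lim_{N\to\infty}\frac1{|\Lambda|^2}\int_{\Lambda\times\Lambda}|\gamma_{\Psi_N}(x,x')|^2\,dx\,dx'=0 .
\]
\end{cor}

\section{Proofs}

Section~\ref{prel} contains three auxiliary lemmas. In Section~\ref{thms} we reduce the theorems to two further lemmas, which are proved in Sections~\ref{SA} and~\ref{SB}.

Throughout, $N$ is large and all traps lie in a bounded subset of $C^2$. The constants $C,c>0$ depend only on this bound and on $\Omega,\rho,v,\Lambda_0,F$. Adding a constant, we may assume $W\geq0$. We write $H=H_{N,W}$, $E=E(N,W)$ and
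\[
q[\Phi]=\langle\Phi|(H-E)\Phi\rangle\geq0 .
\]
If $\Psi$ is a ground state and $\mathcal F$ is a real, symmetric Lipschitz function, partial integration gives
\begin{equation}\label{gsr}
q[\mathcal F\Psi]=\sum_i\int|\nabla_i\mathcal F|^2|\Psi|^2 .
\end{equation}

\subsection{Preliminaries}\label{prel}

We use localization in Fock space, see \cite{Lew}. Let $0\leq\eta\leq1$ be a Lipschitz function and $\Phi$ a normalized bosonic $n$-particle wave function. Then there is a mixture of bosonic states with at most $n$ particles, the $\eta$-localization of $\Phi$, whose one- and two-particle density matrices are those of $\Phi$ multiplied on both sides by $\eta$ and $\eta\otimes\eta$, respectively. We also use the IMS formula, $\sum_\alpha\|D\chi_\alpha\psi\|^2=\|D\psi\|^2+\sum_\alpha\|\,|\nabla\chi_\alpha|\psi\|^2$ for real $\chi_\alpha$ with $\sum_\alpha\chi_\alpha^2=1$.

Let $w(x)=(1+v(x))1_{|x|\leq2R_0}$. For a disc $B\subset\R^2$ define the local energy
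\[
P_B[\Phi]=\sum_i\|1_B(x_i)D_i\Phi\|^2+\Big\langle\Phi\Big|\Big(\sum_i1_B(x_i)+\sum_{i\neq k}1_B(x_i)\,w(x_i-x_k)\Big)\Phi\Big\rangle .
\]

\begin{lem}\label{Lloc}
For every disc $B$ of radius at least $1$ and every $\Phi$ in the form domain,
\begin{equation}
P_B[\Phi]\leq C\big(q[\Phi]+|B|\,\|\Phi\|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Let $E_n$ be the ground state energy of $n$ particles in the same container and trap, so that $E_N=E$. We first show that
\begin{equation}\label{add}
E_{n+1}\leq E_n+C\qquad(0\leq n<N).
\end{equation}
Let $\Psi_n$ be an $n$-particle ground state. The set of $z$ with $B(z,1)\subset\Lambda$ has area at least $L^2/2$. On average over this set, the expected number of particles in $B(z,b)$ is at most $2\pi\rho b^2$. Fix $b\leq1$ with $2\pi\rho b^2\leq1/8$. By Markov's inequality there is a $z$ for which this expected number is at most $1/2$ in $B(z,b)$ and at most $C$ in $B(z,R_0+1)$.

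Multiply $\Psi_n$ by $\prod_i\zeta(x_i)$, where $0\leq\zeta\leq1$ vanishes in $B(z,b/2)$, equals $1$ outside $B(z,b)$, and has $|\nabla\zeta|\leq2/b$. The resulting function has squared norm at least $1/2$ and, by (\ref{gsr}), energy at most $E_n+C$ after normalization. Now add a particle in the magnetic translate to $z$ of a fixed smooth function supported in $B(0,b/4)$. The supports are disjoint, so symmetrization produces no cross terms. The new particle has bounded one-body energy, and bounded interaction energy because $v$ is bounded for $|x|\geq b/4$. This proves (\ref{add}).

Next let $B'$ be the $(2R_0+1)$-neighborhood of $B$, and set
\[
g(x)=\big(1-\dist(x,B')\big)_+^2,\qquad\chi=\sin(\pi g/2),\qquad\eta=\cos(\pi g/2).
\]
Then $\chi\geq g$ and $\chi^2+|\nabla\chi|^2+|\nabla\eta|^2\leq Cg$. Let $\|\Phi\|=1$, and denote expectation values in $\Phi$ by $\langle\,\cdot\,\rangle$. The $\eta$-localization of $\Phi$ has, on average, $\langle\sum_i\chi(x_i)^2\rangle$ particles fewer than $\Phi$. By (\ref{add}) its energy is at least $E-C\langle\sum_i\chi(x_i)^2\rangle$. Subtracting this energy from that of $\Phi$, and using the IMS formula and $W\geq0$, we obtain
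\begin{equation}\label{sub}
q[\Phi]\geq\sum_i\|1_B(x_i)D_i\Phi\|^2+\Big\langle\mathcal V-C\sum_ig(x_i)\Big\rangle,
\end{equation}
where $\mathcal V=\sum_{i<k}(1-\eta(x_i)^2\eta(x_k)^2)\,v(x_i-x_k)$.

Divide the plane into squares $\alpha$ of a fixed diameter less than $1$, so small that $v\geq v_0$ for two points in the same square. Put $m_\alpha=\sum_{x_i\in\alpha}g(x_i)$. Since $1-\eta(x)^2\eta(x')^2\geq\max\{\chi(x)^2,\chi(x')^2\}\geq g(x)g(x')$, we have
\[
\mathcal V\geq\frac{v_0}2\sum_\alpha(m_\alpha^2-m_\alpha)\qquad\text{and}\qquad \mathcal V\geq\frac12\sum_{i\neq k}1_B(x_i)v(x_i-x_k).
\]
At most $C|B|$ squares meet the support of $g$. Taking the mean of the two bounds, we therefore find
\[
\mathcal V-C\sum_ig(x_i)\geq c\sum_\alpha m_\alpha^2+\frac14\sum_{i\neq k}1_B(x_i)v(x_i-x_k)-C|B| .
\]
For $\alpha\subset B'$, $m_\alpha$ is the number of particles in $\alpha$. Hence the number of particles in $B$, and the number of pairs with $x_i\in B$ and $|x_i-x_k|\leq2R_0$, are both at most $C\sum_\alpha m_\alpha^2$. Inserting this in (\ref{sub}) proves the lemma.
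\end{proof}

Let $\rho_\Psi$ be the density of a normalized ground state. By the diamagnetic and Schwarz inequalities, $|\nabla\sqrt{\rho_\Psi}|^2$ is pointwise bounded by the kinetic energy density. Lemma~\ref{Lloc} thus bounds the $H^1$-norm of $\sqrt{\rho_\Psi}$ on every unit square $U$. With Sobolev's inequality this gives
\begin{equation}\label{dens}
\int_U\rho_\Psi\leq C,\qquad\int_\Lambda\rho_\Psi^2\leq CL^2 .
\end{equation}

The next lemma is the only place where $\Omega\neq0$ is used. Let $B\subset\Lambda$ be a closed disc with center $z$ and radius $2\ell$, and let $f(x)=F((x-z)/\ell)$. In polar coordinates $(r,\theta)$ around $z$, let $D_r$ and $D_\theta$ be the radial and angular components of $D$, and define
\begin{equation}\label{GK}
\NN[f]=\sum_if(x_i),\qquad K=\frac1\Omega\sum_if'(r_i)D_{\theta,i},\qquad G=\NN[f]+K .
\end{equation}

\begin{lem}\label{Ltw}
Let $\ell$ be larger than a suitable constant. For every normalized ground state $\Psi$ and $|t|\leq1$, the function $e^{itG}\Psi$ is in the form domain, and
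\begin{equation}\label{twist}
q[e^{itG}\Psi]\leq Ct^2\ell^{-2}.
\end{equation}
Moreover, for every $\Phi$ in the form domain,
\begin{equation}\label{curr}
|\langle\Phi|K\Phi\rangle|\leq C\big(q[\Phi]+\|\Phi\|^2\big).
\end{equation}
\end{lem}

\begin{proof}
After a magnetic translation we may assume $z=0$. Then $D_r=-i\partial_r$ and $D_\theta=-ir^{-1}\partial_\theta-\Omega r/2$. The function $\omega(r)=f'(r)/(\Omega r)$ is supported in $\ell\leq r\leq2\ell$, and its $k$-th derivative is $O(\ell^{-2-k})$.

We need the following consequence of (\ref{vreg}). Suppose a curve $X(t)$ in $\R^2\setminus\{0\}$ satisfies $|\dot X|\leq\alpha|X|$ and $|\ddot X|\leq\alpha^2|X|$ for $|t|\leq1$, with $\alpha\leq1/2$. Then
\begin{equation}\label{curve}
|\partial_t^kv(X(t))|\leq C\alpha^kw(X(0)),\qquad k=1,2 .
\end{equation}
Indeed, the left side is at most $C\alpha^k(1+v(X(t)))$, and the case $k=1$ together with Gronwall's inequality gives $1+v(X(t))\leq C(1+v(X(0)))$. The left side vanishes if $|X(0)|>2R_0$.

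The unitary group $e^{itG}$ acts on each particle by
\[
(U_t\psi)(r,\theta)=e^{it(f-rf'/2)}\,\psi(r,\theta+t\omega(r)).
\]
Since $(f-rf'/2)'+\Omega r^2\omega'/2=0$, differentiation yields
\begin{equation}\label{comm}
D_\theta U_t=U_tD_\theta,\qquad D_rU_t=U_t\big(D_r+t\,r\omega'D_\theta\big).
\end{equation}
The gradient of the phase has thus been canceled exactly by the displacement. It follows that
\[
\|DU_t\psi\|^2+\|DU_{-t}\psi\|^2-2\|D\psi\|^2=2t^2\|r\omega'D_\theta\psi\|^2\leq Ct^2\ell^{-4}\|1_BD\psi\|^2 .
\]
In the potential energy, $x$ is replaced by its image $T_tx$ under rotation by the angle $-t\omega(|x|)$. We have $|\partial_t^2W(T_tx/L)|\leq C\ell^{-4}1_B(x)$, since $\ell\leq CL$. The maps $T_t$ are uniformly bi-Lipschitz, and $\partial_tT_t$ and $\partial_t^2T_t$ have Lipschitz constants $O(\ell^{-2})$ and $O(\ell^{-4})$. Hence (\ref{curve}) applies to $X(t)=T_tx-T_tx'$ with $\alpha=C\ell^{-2}$. This curve is constant unless $x$ or $x'$ lies in $B$. We conclude that $e^{itG}$ preserves the form domain, and that
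\[
q[e^{itG}\Psi]+q[e^{-itG}\Psi]\leq2q[\Psi]+Ct^2\ell^{-4}P_B[\Psi].
\]
Now $q[\Psi]=0$, $q\geq0$, and $P_B[\Psi]\leq C\ell^2$ by Lemma~\ref{Lloc}. This proves (\ref{twist}).

For (\ref{curr}) we displace the particles radially. Let $t=\pm1$ and $R(r)=r(1+t\omega(r))$. This defines a diffeomorphism of $B$ that is the identity near $\partial B$. Its Jacobian $\mathcal J=RR'/r$ satisfies $\mathcal J=1+O(\ell^{-2})$ and $\mathcal J'=O(\ell^{-3})$. For the unitary map $(Y\psi)(r,\theta)=\mathcal J^{1/2}\psi(R,\theta)$ we compute
\begin{align*}
D_rY\psi&=\mathcal J^{1/2}\Big[R'D_r\psi-\frac{i\mathcal J'}{2\mathcal J}\psi\Big],\\
D_\theta Y\psi&=\mathcal J^{1/2}\Big[\frac RrD_\theta\psi+\frac{\Omega(R^2-r^2)}{2r}\psi\Big],
\end{align*}
where $\psi$ and $D\psi$ on the right side are evaluated at $(R,\theta)$. Here $R'$ and $R/r$ equal $1+O(\ell^{-2})$, while $\Omega(R^2-r^2)/(2r)=tf'(R)+O(\ell^{-3})$ and $f'=O(\ell^{-1})$. Therefore
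\[
\|DY\psi\|^2\leq\|D\psi\|^2+2t\langle\psi|f'D_\theta\psi\rangle+C\ell^{-2}\big(\|1_BD\psi\|^2+\|1_B\psi\|^2\big).
\]
The trap changes by at most $C(\ell L)^{-1}1_B\leq C\ell^{-2}1_B$. The difference of two positions $x,x'$ changes by at most $C\ell^{-2}|x-x'|$, and only if one of them lies in $B$. By (\ref{curve}), applied to a line segment, $v(x-x')$ then changes by at most $C\ell^{-2}w(x-x')$. Altogether,
\[
0\leq q[Y^{\otimes N}\Phi]\leq q[\Phi]+2t\Omega\langle\Phi|K\Phi\rangle+C\ell^{-2}P_B[\Phi].
\]
Both signs of $t$ are allowed, so (\ref{curr}) follows from Lemma~\ref{Lloc}.
\end{proof}

Finally we recall the Bessel inequality for wavelets.

\begin{lem}\label{Lbes}
For $g\in L^2(\R^2)$ we have $\sum_j\sum_{a\in I_j}4^j|\int f_{j,a}\,g|^2\leq C\|g\|^2$.
\end{lem}

\begin{proof}
It suffices to bound the norm of the Gram matrix of the functions $2^jf_{j,a}$. Since $F$ is Lipschitz and has mean zero, its entries are at most $C4^{-|j-j'|}$. For fixed $(j,a)$, there are at most $C4^{j'-j}$ non-zero entries on a scale $j'\geq j$, and at most $C$ on a scale $j'<j$. The Schur test with weights $2^{-j}$ applies, because $\sum_{j'\geq j}2^{-j'}+\sum_{j'<j}4^{j'-j}2^{-j'}\leq C2^{-j}$.
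\end{proof}

\subsection{Proof of Theorems~\ref{T1} and~\ref{T2} and of Corollary~\ref{C1}}\label{thms}

Let $J$ be as in (\ref{J}). We consider only the scales $J<j\leq2J$, and write $\ell_j=2^{-j}L$. On these scales
\begin{equation}\label{scales}
L^{1/25}\leq4^j\leq L^{2/25}.
\end{equation}
We call $W$ {\it $(\eps,M)$-regular on scale $j$} if, as $b\to0$ in $\R^{I_j}$, there is an expansion
\begin{equation}\label{taylor}
E\Big(N,W+\sum_ab_af_{j,a}\Big)=E(N,W)+\beta\cdot b-b\cdot\mathsf Xb+o(|b|^2)
\end{equation}
with a vector $\beta$ and a symmetric matrix $\mathsf X$ that has at most $\eps4^j$ eigenvalues larger than $M\ell_j^2$. The matrix $\mathsf X$ is the static density response on the length scale $\ell_j$. It is non-negative, since $E(N,W)$ is concave in $W$.

The first of the two main lemmas is deterministic.

\begin{lem}\label{LA}
Let $\eps>0$ and $M\geq1$. If $W$ is $(\eps,M)$-regular on all scales $J<j\leq2J$, then
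\begin{equation}
\frac{\lambda(N,W)}N\leq C\big(\eps+2^{-J}+M^{1/6}J^{-1/3}\big).
\end{equation}
\end{lem}

The second says that regularity is overwhelmingly likely.

\begin{lem}\label{LB}
Let $0<\eps\leq1$ and $\tau>0$ with $\tau^2\geq4^jL^{-1/3}$. Let $W_b=\widetilde W+\sum_ab_af_{j,a}$, and let $W_*$ be a trap with chemical potential $\mu_*$. Assume that the $W_b$ with $b\in[-2\tau,2\tau]^{I_j}$ are bounded in $C^2$ and satisfy $\|W_b-W_*\|_\infty\leq\sigma$. Put $\kappa=\Delta(W_*,\mu_*,2\sigma)/\tau$. If $b$ is uniformly distributed in $[-\tau,\tau]^{I_j}$, then $W_b$ is $(\eps,C(1+\kappa)/\eps)$-regular on scale $j$ with probability at least $1-2^{-\eps4^j}$.
\end{lem}

We postpone the proofs and first deduce the main results. Choose $\eps=J^{-1/7}$. If $W$ is $(\eps,M)$-regular on all scales with $M=O(J/\eps)$, then Lemma~\ref{LA} gives $\lambda(N,W)/N=O(J^{-1/7})$, which is the desired bound. By (\ref{scales}), for $N$ large,
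\begin{equation}\label{prob}
\sum_{J<j\leq2J}2^{-\eps4^j}\leq\exp(-L^{1/30}).
\end{equation}

For Theorem~\ref{T2}, fix $j$ and condition on the coefficients of all other scales. Apply Lemma~\ref{LB} with $\tau=L^{-1/8}$, $W_*=W_0$ and $\sigma=CJ\tau$. The condition on $\tau$ holds because $2/25-1/3<-1/4$. Finite compressibility gives $\kappa=O(J)$. The theorem now follows from (\ref{prob}).

For Theorem~\ref{T1}, condition first on all $t_{j,a}$. Sard's theorem, applied to the $C^1$ map $\nabla(W-\delta s\cdot y)$ from $\R^2$ to $\R^2$, shows that $W$ has only non-degenerate critical points for almost every $s$. By Proposition~\ref{P2}, $W$ therefore belongs almost surely to one of the sets $\mathcal A_n$ of traps that satisfy (\ref{level}) with the constant $n$.

Fix $n$ and $j$, and condition on $s$ and on the coefficients of all scales other than $j$. We apply Lemma~\ref{LB} with $\tau=\delta8^{-j}$. This is allowed for $N$ large, since $2^{8j}\leq L^{8/25}\leq\delta^2L^{1/3}$. If no choice of the remaining coefficients gives a trap in $\mathcal A_n$, the event $W\in\mathcal A_n$ has conditional probability zero. Otherwise we take one such trap as $W_*$, with $\sigma=C\tau$, and Proposition~\ref{P2} gives $\kappa\leq C_nJ$, with $C_n$ depending also on $\delta$. After enlarging $C_n$, we see in both cases that the event
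\[
\{W\in\mathcal A_n,\ \text{and $W$ is not $(\eps,C_nJ/\eps)$-regular on scale $j$}\}
\]
has probability at most $2^{-\eps4^j}$. By (\ref{prob}) these probabilities are summable over $j$ and $N$. The Borel-Cantelli lemma shows that almost every $W\in\mathcal A_n$ is $(\eps,C_nJ/\eps)$-regular on all scales for all large $N$. Taking the union over $n$ proves Theorem~\ref{T1}.

For Corollary~\ref{C1}, note that $\lambda(N,W)$ is upper semicontinuous in $W$, by compactness of the resolvent. Hence the traps with $\limsup_N\lambda(N,W)/N>0$ form a Borel set. The law of $\xi$ is compactly supported in $C^2(\overline\Lambda_0)$, and by Theorem~\ref{T1} it vanishes on all translates of this set. The second assertion follows from $\Tr\gamma_{\Psi_N}^2\leq N\lambda(N,W)$.

\subsection{Proof of Lemma~\ref{LA}}\label{SA}

Let $\Psi$ be a normalized ground state, with expectation $\langle\,\cdot\,\rangle$ and density matrix $\gamma$. Let $\lambda$ be the largest eigenvalue of $\gamma$, with normalized eigenfunction $\phi$, and put $\nu=\lambda/L^2\leq\rho$. Note that
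\begin{equation}\label{phi}
\lambda|\phi(x)|^2\leq\rho_\Psi(x).
\end{equation}
We may assume $\nu\geq C_1(\eps+2^{-J})$ with a large constant $C_1$, for otherwise there is nothing to prove.

Fix a scale $j$, and write $\ell=\ell_j$ and $f_a(x)=f_{j,a}(x/L)=F(x/\ell-a)$. Let $G_a$ and $K_a$ be the operators (\ref{GK}) belonging to $f_a$. Let $Q$ be the spectral projection of $\mathsf X$ onto the eigenvalues not exceeding $M\ell^2$. It is a real matrix, and $1-Q$ has rank at most $\eps4^j$. Define
\[
g_a=\sum_{a'}Q_{aa'}f_{a'},\qquad\Phi_a=\big(\NN[g_a]-\langle\NN[g_a]\rangle\big)\Psi,\qquad S^2=\sum_a\|\Phi_a\|^2 .
\]

{\it Step 1: Density fluctuations.} We claim that
\begin{equation}\label{S}
S^2\leq C4^j\sqrt M .
\end{equation}
Thus the variance per mode is bounded, although each mode involves of the order of $\ell^2$ particles.

Let $\Phi$ be in the form domain. Using $\Psi+u\Phi$, with $u\in\R$ small, as a trial state gives
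\[
\inf\operatorname{spec}\big(H+u\NN[g_a]\big)\leq E+u\langle\NN[g_a]\rangle+u^2\big(q[\Phi]+2\operatorname{Re}\langle\Phi|\Phi_a\rangle\big)+O(u^3).
\]
Compare this with (\ref{taylor}) for $b=uQe_a$, where $e_a$ is the $a$-th unit vector. The linear terms must agree, since $u$ can have either sign. The quadratic terms then give $q[\Phi]+2\operatorname{Re}\langle\Phi|\Phi_a\rangle\geq-M\ell^2$. Optimizing over complex multiples of $\Phi$, we obtain
\begin{equation}\label{resp}
|\langle\Phi|\Phi_a\rangle|^2\leq M\ell^2\,q[\Phi].
\end{equation}
Take $\Phi=t^{-1}(e^{itG_a}\Psi-\Psi)$. Since $\Psi$ is a ground state, $q[\Phi]=t^{-2}q[e^{itG_a}\Psi]$, which is at most $C\ell^{-2}$ by (\ref{twist}). As $t\to0$, $\Phi$ converges in $L^2$ to $iG_a\Psi$, because $\Psi\in H^1_0$. Hence
\begin{equation}\label{Gb}
|\langle\Phi_a|G_a\Psi\rangle|\leq C\sqrt M .
\end{equation}
From (\ref{curr}), by polarization, and from (\ref{gsr}) we get
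\begin{equation}\label{Kb}
|\langle\Phi_a|K_a\Psi\rangle|^2\leq C\big(\|\Phi_a\|^2+q[\Phi_a]\big)=C\Big(\|\Phi_a\|^2+\int|\nabla g_a|^2\rho_\Psi\Big).
\end{equation}
Since $Q$ is a projection, $\sum_a|\nabla g_a|^2\leq\sum_a|\nabla f_a|^2\leq C\ell^{-2}$ pointwise. The sum over $a$ of the last integral is thus at most $CN\ell^{-2}\leq C4^j$. Using $Q^2=Q$ and $\Phi_a\perp\Psi$, and then (\ref{Gb}), (\ref{Kb}) and $|I_j|\leq C4^j$, we find
\[
S^2=\sum_a\langle\Phi_a|\NN[f_a]\Psi\rangle=\sum_a\langle\Phi_a|(G_a-K_a)\Psi\rangle\leq C4^j\sqrt M+C2^j\big(S^2+4^j\big)^{1/2}.
\]
This implies (\ref{S}).

{\it Step 2: Depletion on one scale.} We now use the uncertainty inequality, following \cite{PS91}. Introduce the non-negative matrices
\[
\mathsf T_{aa'}=\int f_af_{a'}|\phi|^2,\qquad\Gamma_{aa'}=\langle f_a\phi|\gamma f_{a'}\phi\rangle,
\]
and put $n_j=\Tr\Gamma$. Clearly $\Tr\mathsf T\leq C$. By bounded overlap, (\ref{phi}) and (\ref{dens}), we have $\|\mathsf T\|\leq C\ell^2/\lambda$. Moreover, $\sum_af_a^2\geq1$ at all points of $\Lambda$ with distance more than $3\ell$ from $\partial\Lambda$. On the remaining strip $|\phi|^2$ has mass at most $C\ell L/\lambda$. Consequently,
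\begin{equation}\label{QT}
\Tr Q\mathsf T\geq1-\frac{C\ell L}\lambda-\eps4^j\,\frac{C\ell^2}\lambda=1-\frac{C(2^{-j}+\eps)}\nu\geq\frac12,
\end{equation}
provided $C_1$ is large enough.

Let $Z_a=\mathsf a^*(f_a\phi)\,\mathsf a(\phi)$, with the usual creation and annihilation operators. On the $N$-particle space,
\[
\|Z_a\Psi\|^2\leq N(\Gamma_{aa}+\mathsf T_{aa}),\qquad\|Z_a^*\Psi\|^2\leq N\Gamma_{aa}.
\]
Since $\gamma\phi=\lambda\phi$, we have
\[
\big\langle[\NN[g_a],Z_a]\big\rangle=\lambda\int g_af_a|\phi|^2-\langle g_a\phi|\gamma f_a\phi\rangle .
\]
The left side is bounded in modulus by $\|\Phi_a\|(\|Z_a\Psi\|+\|Z_a^*\Psi\|)$. Summing over $a$, we obtain
\[
\lambda\Tr Q\mathsf T-\Tr Q\Gamma\leq2\sqrt N\,S\,(n_j+C)^{1/2}.
\]
With (\ref{S}), (\ref{QT}) and $\Tr Q\Gamma\leq n_j$ this becomes
\[
\tfrac12\nu L^2\leq n_j+CL\,2^jM^{1/4}(n_j+C)^{1/2}.
\]
One of the two terms on the right side is at least $\nu L^2/4$. Since $\nu\leq\rho$, $\ell_j\leq L$ and $M\geq1$, in either case
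\begin{equation}\label{one}
\ell_j^{-2}(n_j+C)\geq c\,\nu^2M^{-1/2}.
\end{equation}

{\it Step 3: Summation over scales.} Write $\gamma=\sum_m\lambda_m|\phi_m\rangle\langle\phi_m|$. We apply Lemma~\ref{Lbes}, rescaled by $L$, to the functions $\overline\phi\,\phi_m$. Together with (\ref{phi}) and (\ref{dens}) this gives
\[
\sum_{J<j\leq2J}\ell_j^{-2}n_j\leq C\sum_m\lambda_m\int|\phi|^2|\phi_m|^2=C\int|\phi|^2\rho_\Psi\leq\frac C\lambda\int\rho_\Psi^2\leq\frac C\nu .
\]
Also $\sum_j\ell_j^{-2}\leq C\leq C/\nu$. Summing (\ref{one}) over the $J$ scales, we conclude that $\nu^3\leq C\sqrt M/J$. This proves Lemma~\ref{LA}.\qed

\subsection{Proof of Lemma~\ref{LB}}\label{SB}

Write $f_a=f_{j,a}$ and $E(b)=E(N,W_b)$. This function is concave. By Alexandrov's theorem \cite[Sect.~6.4]{EG} it has a second order Taylor expansion at almost every $b$, and we denote the matrix in (\ref{taylor}) by $\mathsf X(b)$.

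{\it Step 1: The range of the gradient.} A number $\mu$ is a chemical potential of $W$ if and only if
\[
\int_{\Lambda_0}p'_-(\mu-W)\leq\rho\leq\int_{\Lambda_0}p'_+(\mu-W).
\]
By monotonicity of $p'_\pm$, each $W_b$ therefore has a chemical potential $\mu_b$ with $|\mu_b-\mu_*|\leq\sigma$. Put $u(y)=\mu_*-W_*(y)$ and $d(y)=p''([u(y)-2\sigma,u(y)+2\sigma])$. Then $\int_{\Lambda_0}d=\tau\kappa$.

Let $b\in[-\tau,\tau]^{I_j}$. The numbers $\mu_b-W_b(y)$ and $\mu_b-W_b(y)\mp\tau f_a(y)$ lie within $2\sigma$ of $u(y)$. The difference quotient of $p$ between them thus differs from $p'_+(u(y))$ by at most $d(y)$. Using $\mu_b$ as a trial value in (\ref{lda}), we get
\begin{align*}
\E(W_b\pm\tau f_a)-\E(W_b)&\geq\int\big[p(\mu_b-W_b)-p(\mu_b-W_b\mp\tau f_a)\big]\\
&\geq\pm\tau\int f_a\,p'_+(u)-\tau\int|f_a|\,d .
\end{align*}
On the other hand, $E(b\pm\tau e_a)-E(b)\leq\pm\tau\,\partial_aE(b)$ by concavity, wherever $E$ is differentiable. Combining these inequalities with (\ref{ldaerr}) gives
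\[
\Big|\partial_aE(b)-L^2\int f_a\,p'_+(u)\Big|\leq L^2\int|f_a|\,d+\frac{CL^{5/3}}\tau=:\frac{r_a}2 .
\]
Thus, almost everywhere in the cube, $\partial_aE$ lies in a fixed interval of length $r_a$. Since $\sum_a|f_a|\leq C$, $|I_j|\leq C4^j$ and $4^jL^{-1/3}\leq\tau^2$, we have
\begin{equation}\label{ra}
\sum_ar_a\leq CL^2\tau(1+\kappa).
\end{equation}

{\it Step 2: The minors of the Hessian.} For $\mathcal S\subset I_j$ let $\mathsf X_{\mathcal S}$ be the corresponding principal submatrix, and let $\mathbb E$ denote the average over $b$. We claim that
\begin{equation}\label{minor}
\mathbb E\det\big(2\mathsf X_{\mathcal S}\big)\leq\prod_{a\in\mathcal S}\frac{r_a}{2\tau}.
\end{equation}
Let $E^h$ be a mollification of $E$ on a small scale $h$, considered on the cube $[-\tau+h,\tau-h]^{I_j}$. It is smooth and concave, and its partial derivatives lie in the intervals found in Step~1. Fix the variables outside $\mathcal S$. The map
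\[
b_{\mathcal S}\mapsto-\nabla_{\mathcal S}E^h+h\,b_{\mathcal S}
\]
is injective, and its image is contained in a box with sides $r_a+2h\tau$. By the change of variables formula,
\[
\int\det(-\nabla^2_{\mathcal S}E^h)\,db_{\mathcal S}\leq\prod_{a\in\mathcal S}(r_a+2h\tau).
\]
Now integrate over the remaining variables and let $h\to0$. At every point where $E$ has a second order expansion, $-\nabla^2E^h$ converges to $2\mathsf X$. Hence (\ref{minor}) follows from Fatou's lemma.

{\it Step 3: The eigenvalues.} Let $m=\lfloor\eps4^j\rfloor+1$. If $m>|I_j|$ there is nothing left to prove. Otherwise let $x_m$ be the $m$-th largest eigenvalue of $\mathsf X$. The sum of the principal minors of order $m$ is the $m$-th elementary symmetric function of the eigenvalues, and is therefore at least $x_m^m$. From (\ref{minor}), (\ref{ra}) and $m!\geq(m/e)^m$ we get
\[
\mathbb E\,x_m^m\leq\frac1{m!}\Big(\sum_a\frac{r_a}{4\tau}\Big)^m\leq\Big(\frac{C(1+\kappa)L^2}m\Big)^m\leq\Big(\frac{C(1+\kappa)\ell_j^2}\eps\Big)^m .
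\]
By Markov's inequality, $x_m>2C(1+\kappa)\ell_j^2/\eps$ has probability at most $2^{-m}\leq2^{-\eps4^j}$. This proves Lemma~\ref{LB}.\qed

\appendix
\section{Appendix: Proof of Propositions~\ref{P1} and~\ref{P2}}

\begin{proof}[Proof of Proposition~\ref{P1}]
Dividing a square into the small squares used in the proof of Lemma~\ref{Lloc}, we see that $e_n(\ell)\geq cn^2/\ell^2-Cn$ for $\ell\geq1$. Hence $0\leq p_\ell(\mu)\leq C(1+|\mu|)^2$. The convex functions $p_\ell$ are therefore Lipschitz on bounded intervals, uniformly in $\ell$. For bounded $\mu$, the maximizing $n$ in (\ref{pres}) is at most $C\ell^2$.

Assume $W\geq0$. Let $L$ be arbitrary for the moment, and let $E_n$ be the $n$-particle ground state energy in $L\Lambda_0$ with the potential $W(x/L)$. We claim that, for bounded $\mu$ and $4\leq\ell\leq L$,
\begin{equation}\label{gc}
\Big|\min_n\{E_n-\mu n\}+L^2\int_{\Lambda_0}p_\ell(\mu-W)\Big|\leq CL^2\big(\ell^{-1/2}+\ell/L\big).
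\end{equation}

For the upper bound, place squares of side $\ell$ on a grid of spacing $\ell+R_0$, and keep those contained in $\Lambda$. Let $W_\alpha$ be the supremum of $W(x/L)$ on the square $\alpha$. Particles in different squares do not interact, so a symmetrized product of ground states gives
\begin{equation}\label{prod}
E_{\sum_\alpha n_\alpha}\leq\sum_\alpha\big(e_{n_\alpha}(\ell)+W_\alpha n_\alpha\big)
\end{equation}
for any $n_\alpha$. Thus $\min_n\{E_n-\mu n\}\leq-\ell^2\sum_\alpha p_\ell(\mu-W_\alpha)$.

For the lower bound, choose a partition of unity $\sum_\alpha\chi_\alpha^2=1$ with $\sum_\alpha|\nabla\chi_\alpha|^2\leq C/\ell$, where the $\chi_\alpha$ are supported in squares of side $\ell$ on a grid of spacing $\ell-\sqrt\ell$. We apply the IMS formula and pass to the $\chi_\alpha$-localizations of an $n$-particle ground state. Since $v\geq0$ and $\sum_\alpha\chi_\alpha(x)^2\chi_\alpha(x')^2\leq1$, we obtain
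\[
E_n-\mu n\geq-\ell^2\sum_\alpha p_\ell\big(\mu-W'_\alpha+C/\ell\big).
\]
The sum runs over the squares meeting $\Lambda$, and $W'_\alpha$ is the infimum of $W(x/L)$ on their intersection with $\Lambda$. Both sums over $\alpha$ are Riemann sums. The corridors or overlaps cause an error $O(L^2\ell^{-1/2})$, and the boundary and the variation of $W$ an error $O(L\ell)$. This proves (\ref{gc}).

For a square and $W=0$, (\ref{gc}) reads $|p_L-p_\ell|\leq C(\ell^{-1/2}+\ell/L)$. Hence the limit $p$ exists, and $|p-p_\ell|\leq C\ell^{-1/2}$ on bounded intervals. It is convex and vanishes for $\mu\leq0$. A product state with unit squares shows that $p(\mu)\geq(\mu n-e_n(1))/(1+R_0)^2$ for every $n$, so $p$ grows faster than linearly. It follows that the chemical potentials exist and are bounded.

Now let $N=\rho L^2$ and $\ell=L^{2/3}$. The lower bound in (\ref{ldaerr}) follows from (\ref{gc}), with $\mu$ a chemical potential. For the upper bound consider the concave function
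\[
\mu\mapsto\mu N-\ell^2\sum_\alpha p_\ell(\mu-W_\alpha).
\]
On bounded intervals it differs from $L^2$ times the function in (\ref{lda}) by $O(L^{5/3})$. It therefore has a maximizer $\bar\mu$ in a fixed bounded interval, and its maximum is at most $L^2\E(W)+CL^{5/3}$. Let $n_\alpha^-$ and $n_\alpha^+$ be the smallest and the largest maximizing particle number for $p_\ell(\bar\mu-W_\alpha)$. These are the one-sided derivatives of $\ell^2p_\ell$, so $\sum_\alpha n_\alpha^-\leq N\leq\sum_\alpha n_\alpha^+$. Switching from $n_\alpha^-$ to $n_\alpha^+$ in one square at a time, we find maximizing numbers $n_\alpha$ whose sum $N'$ satisfies $N\leq N'\leq N+C\ell^2$. All terms in the Hamiltonian are non-negative, so tracing out particles shows that $E_N\leq E_{N'}$. By (\ref{prod}),
\[
E_N\leq\bar\mu N'-\ell^2\sum_\alpha p_\ell(\bar\mu-W_\alpha)\leq L^2\E(W)+CL^{5/3}.\qedhere
\]
\end{proof}

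\begin{proof}[Proof of Proposition~\ref{P2}]
The function $P(\mu)=\int_{\Lambda_0}p(\mu-W)$ is convex, and $\Delta(W,\mu,\sigma)=P'_+(\mu+\sigma)-P'_-(\mu-\sigma)$. Part (a) follows because monotone functions are differentiable almost everywhere.

For (b), let $d(y)$ be the minimum of $1$ and the distance from $y$ to the finitely many critical points in $\overline\Lambda_0$. Then $|\nabla W|\geq c\,d$ on $\overline\Lambda_0$, with constants depending on $W$. The region $d\leq\sqrt\sigma$ has area $O(\sigma)$. For dyadic $r\geq\sqrt\sigma$, the region $r/2\leq d\leq r$ can be covered by boundedly many squares of side $cr$, on each of which one partial derivative of $W$ has modulus at least $cr$. Each such square contributes $O(\sigma)$ to the left side of (\ref{level}). There are $O(\ln(1/\sigma))$ values of $r$, and (\ref{level}) follows. Finally, by Fubini's theorem,
\[
\Delta(W,\mu,\sigma)=\int\big|\{y\in\Lambda_0:|\mu-W(y)-u|\leq\sigma\}\big|\;p''(du).
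\]
Only a bounded interval of $u$ contributes, and $p''$ is finite on it.
\end{proof}

\end{document}
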